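\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Var}{{\bf Var}\,}
\newcommand{\BP}{{\bf P}}
\newcommand{\BE}{{\bf E}}
\DeclareMathOperator{\per}{per}

\title{Random permanents: A short proof of the law of the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Montealegre and Vu proved a law of the iterated logarithm for the
log-permanent of a random Bernoulli matrix. Their argument rests on a bound for
moments of order $\log n$.

This note gives a short proof that needs only second moments. The normalized
permanent equals a product over the rows, plus a product over the columns, minus
a product over the entries, up to an error of mean square $O(n^{-2})$. The proof
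applies without change to iid nonnegative entries with finite, nonzero variance.
\end{abstract}

\section{Introduction}

Let $T_N$ be the sum of the first $N$ terms of an iid sequence with mean $0$ and
variance $\sigma^2\in(0,\infty)$. The central limit theorem describes $T_N$ at a
single large time. The law of the iterated logarithm (LIL) describes its largest
values along the whole sequence:
\begin{equation}\label{classical}
\BP\left[\limsup_{N\to\infty}\frac{T_N}{\sigma\sqrt{2N\log\log N}}=1\right]=1 .
\end{equation}
This is due to Khinchin \cite{Khinchin} for Bernoulli steps and to Hartman and
Wintner \cite{HW} in general.

Random matrices can be studied along a sequence in the same way. Take an infinite
array $(\xi_{ij})_{i,j\ge1}$ of iid random variables, let $M_n$ be its upper left
$n\times n$ corner, and put
\[
X_n:=\per M_n=\sum_{\pi}\prod_{i=1}^n\xi_{i\pi(i)},
\]
where $\pi$ runs over the permutations of $[n]:=\{1,\dots,n\}$. For $0/1$ entries,
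$X_n$ counts the perfect matchings of a random bipartite graph. We use natural
logarithms, with $\log 0:=-\infty$. Our aim is a new proof of the following result.

\begin{theorem}[Ferber, Montealegre and Vu \cite{FMV}]\label{bernoulli}
Fix $0<p<1$, and let each $\xi_{ij}$ equal $1$ with probability $p$ and $0$
otherwise. Then
\[
\BP\left[\limsup_{n\to\infty}
\frac{\log X_n-\log(n!\,p^n)}{\sqrt{\frac{1-p}{p}}\,\sqrt{2\log\log n}}=1\right]=1 .
\]
\end{theorem}

This is Theorem 2.1 of \cite{FMV}, and the case $p=1/2$ is Theorem 1.1 there.
The central limit theorem for $\log X_n$ goes back to Janson \cite{Janson};
see also Rempa{\l}a and Weso{\l}owski \cite{RW1,RW2}.

The difficulty in Theorem \ref{bernoulli} is the upper bound, which has to hold
for all large $n$ at once. The usual approximations of $X_n/\BE X_n$ have mean
square error of order $1/n$, and this just fails to be summable. The proof in
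\cite{FMV}, which also appears in \cite{FMV2}, therefore conditions on the number
of ones and bounds the $k$th moment of $X_n$ for $k$ of order $\log n$. It does so
by sorting $k$-tuples of perfect matchings according to their overlaps and applying
the Bregman--Minc inequality. The lower bound there uses a variance estimate from
\cite{Janson}.

We keep the second moment and improve the approximation instead. An
inclusion--exclusion over rows and columns brings the mean square error down to
$O(n^{-2})$, and the upper bound then follows from $1+x\le e^x$. There is no
conditioning on the number of ones, no higher moment and no inequality for
permanents. The only outside results we use are \eqref{classical} and the strong
law of large numbers.

\vskip2mm

\noindent{\bf Related work.} Comparing $\log X_n$ with the sum of the entries is
the strategy of both \cite{Janson} and \cite{FMV}, and we also follow \cite{FMV} in
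proving the lower bound along a sparse subsequence. The orthogonal expansion in
Section \ref{lemma} is the standard tool for random permanents \cite{RW1,RW2}. The
calculation closest to ours is that of Ji, Jin and Lu \cite[Section 4]{JJL}, who
build on work of Rempa{\l}a and Weso{\l}owski. They compare the expansion of the
permanent, degree by degree, with that of the product of the column means, and get
a mean square error of order $1/n$. Our estimate \eqref{first} is a minor variant
of theirs. Koehler and Leung \cite{KL} also correct for pairs of entries in a common
row or column, by an exponential reweighting, in their study of the zeros of
permanents of complex Gaussian matrices. What we add is the four-term approximation
\eqref{second} and its use for almost sure bounds.

\vskip2mm

Section \ref{tool} extends Theorem \ref{bernoulli} to nonnegative entries and
states the approximation lemma. We prove the lemma in Section \ref{lemma} and deduce
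the theorem in Section \ref{theorem}. To keep the note self-contained, the appendix
derives from \eqref{classical} a known fact about the LIL along a subsequence.

\section{Nonnegative entries and the key lemma}\label{tool}

\subsection{Matrices with a general entry distribution}

Since the proof sees only two moments of the entries, we give it in the following
setting.

\begin{theorem}\label{general}
Let the $\xi_{ij}$ be iid and nonnegative, with mean $\mu>0$ and variance
$\mu^2\sigma^2$, where $0<\sigma<\infty$. Then
\[
\BP\left[\limsup_{n\to\infty}
\frac{\log X_n-\log(n!\,\mu^n)}{\sigma\sqrt{2\log\log n}}=1\right]=1 .
\]
\end{theorem}

Theorem \ref{bernoulli} is the case $\mu=p$, $\sigma^2=(1-p)/p$.

\subsection{Approximating the permanent by products}

Put $y_{ij}:=\xi_{ij}/\mu-1$. These variables are iid with mean $0$ and variance
$\sigma^2$, and $y_{ij}\ge-1$. The quantity we have to study is
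\[
W_n:=\frac{X_n}{n!\,\mu^n}=\frac1{n!}\sum_\pi\prod_{i=1}^n\bigl(1+y_{i\pi(i)}\bigr).
\]
We compare it with three products, taken over the rows, the columns and the entries.
With all indices ranging over $[n]$, let
\[
R_n:=\prod_{i}\Bigl(1+\frac1n\sum_{j}y_{ij}\Bigr),\qquad
C_n:=\prod_{j}\Bigl(1+\frac1n\sum_{i}y_{ij}\Bigr),\qquad
P_n:=\prod_{i,j}\Bigl(1+\frac{y_{ij}}n\Bigr).
\]

\begin{lemma}\label{approx}
There is a constant $K=K(\sigma)$ such that, for every $n\ge1$,
\begin{align}
\BE\,(W_n-P_n)^2&\le K/n,\label{first}\\
\BE\,(W_n-R_n-C_n+P_n)^2&\le K/n^2.\label{second}
\end{align}
\end{lemma}

The reason for the gain in \eqref{second} is simple. When $P_n$ is multiplied out,
it contains monomials that use a row or a column twice, whereas $W_n$ does not. In
the combination $R_n+C_n-P_n$ such a monomial cancels unless it repeats both a row
and a column, and each kind of repetition costs a factor of order $1/n$.

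\section{Proof of the approximation lemma}\label{lemma}

For a set of cells $F\subseteq[n]^2$, write $y_F:=\prod_{(i,j)\in F}y_{ij}$. By
independence, $\BE\,y_Fy_G$ equals $\sigma^{2|F|}$ if $F=G$ and $0$ otherwise.
Hence, for any real coefficients $c_F$,
\begin{equation}\label{parseval}
\BE\Bigl(\sum_Fc_F\,y_F\Bigr)^2=\sum_{k\ge0}\sigma^{2k}\sum_{|F|=k}c_F^2 .
\end{equation}

Fix $k\ge0$. Let $(n)_k:=n(n-1)\cdots(n-k+1)$, and let $q:=(n)_k/n^k$ be the
proportion of sequences in $[n]^k$ with no repeated term. A union bound over pairs
of positions gives
\begin{equation}\label{birthday}
0\le 1-q\le\frac{k^2}{2n}.
\end{equation}

Multiply out $W_n$, $R_n$, $C_n$ and $P_n$. For $|F|=k$, the coefficient of $y_F$
depends only on whether two cells of $F$ share a row and whether two cells of $F$
share a column:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc|c}
$F$ repeats & $W_n$ & $R_n$ & $C_n$ & $P_n$ & number of such $F$, at most\\
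\hline
no row, no column & $1/(n)_k$ & $n^{-k}$ & $n^{-k}$ & $n^{-k}$ & $q^2\,n^{2k}/k!$\\
a row, no column & $0$ & $0$ & $n^{-k}$ & $n^{-k}$ & $q(1-q)\,n^{2k}/k!$\\
a column, no row & $0$ & $n^{-k}$ & $0$ & $n^{-k}$ & $q(1-q)\,n^{2k}/k!$\\
a row and a column & $0$ & $0$ & $0$ & $n^{-k}$ & $(1-q)^2\,n^{2k}/k!$
\end{tabular}
\end{center}
The entry $1/(n)_k$ arises because a set of the first type, which exists only when
$k\le n$, lies in the graph of exactly $(n-k)!$ permutations. For the last column,
note that each of the $k!$ orderings of $F$ is determined by its sequence of rows
and its sequence of columns. Both belong to $[n]^k$, where $qn^k$ sequences have no
repeated term and $(1-q)n^k$ have one.

In each of $W_n-P_n$ and $W_n-R_n-C_n+P_n$, a set of the first type has coefficient
\[
\frac1{(n)_k}-\frac1{n^k}=\frac{1-q}{q\,n^k}.
\]
Together, these sets contribute at most $(1-q)^2/k!$ to $\sum_{|F|=k}c_F^2$.

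In $W_n-P_n$, each of the other sets has coefficient $-n^{-k}$, and there are at
most $(1-q^2)n^{2k}/k!$ of them. So, by \eqref{birthday},
\[
\sum_{|F|=k}c_F^2\le\frac{(1-q)^2+(1-q^2)}{k!}=\frac{2(1-q)}{k!}\le\frac{k^2}{n\,k!}.
\]
In $W_n-R_n-C_n+P_n$, sets of the second and third types have coefficient $0$, and
sets of the fourth type have coefficient $n^{-k}$. So in this case
\[
\sum_{|F|=k}c_F^2\le\frac{2(1-q)^2}{k!}\le\frac{k^4}{n^2\,k!}.
\]
By \eqref{parseval}, both claims hold with
$K:=\sum_{k\ge0}k^4\sigma^{2k}/k!<\infty$. \qed

\section{Proof of Theorem \ref{general}}\label{theorem}

We must show that $\limsup_n(\log W_n)/a_n=1$ almost surely, where
$a_n:=\sigma\sqrt{2\log\log n}$. We will use the fact that
\begin{equation}\label{summable}
\sum_j\BE Z_j^2<\infty\quad\text{implies}\quad Z_j\to0\ \text{ almost surely},
\end{equation}
which holds because $\sum_jZ_j^2$ then has finite mean.

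List the $y_{ij}$ in a fixed order so that, for every $n$, those with $i,j\le n$
fill the first $n^2$ places. Let $T_N$ be the sum of the first $N$ terms, and set
\[
S_n:=\frac1n\sum_{i,j\le n}y_{ij}=\frac{T_{n^2}}n .
\]
The law \eqref{classical} remains true when $N$ is restricted to fourth powers
(Lemma \ref{subsequence} in the appendix). Since $\log\log n^2\sim\log\log n$, it
follows that, almost surely,
\begin{equation}\label{walk}
\limsup_{n\to\infty}\frac{S_n}{a_n}\le1
\qquad\text{and}\qquad
\limsup_{m\to\infty}\frac{S_{m^2}}{a_{m^2}}=1 .
\end{equation}

\subsection{The upper bound}

All factors of $R_n$, $C_n$ and $P_n$ are nonnegative. Thus $P_n\ge0$, and the
inequality $1+x\le e^x$ gives $R_n\le e^{S_n}$ and $C_n\le e^{S_n}$. By
\eqref{second} and \eqref{summable}, almost surely
\[
W_n=R_n+C_n-P_n+o(1)\le 2e^{S_n}+1
\]
for all large $n$. Hence $\log W_n\le\max(S_n,0)+\log3$ for all large $n$, and
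\eqref{walk} yields $\limsup_n(\log W_n)/a_n\le1$.

\subsection{The lower bound}

Here we let $n$ run over the perfect squares only. Their reciprocals are summable,
so \eqref{first} and \eqref{summable} show that $W_n-P_n\to0$ almost surely.

For $n\ge2$ we have $y_{ij}/n\ge-1/2$, and $\log(1+x)\ge x-x^2$ for $x\ge-1/2$.
Together with the strong law of large numbers for the $y_{ij}^2$, this gives, almost
surely,
\[
\log P_n\ge S_n-\frac1{n^2}\sum_{i,j\le n}y_{ij}^2=S_n-\sigma^2+o(1).
\]
By \eqref{walk}, there is almost surely an infinite sequence of squares $n$ along
which $S_n/a_n\to1$. Along this sequence $P_n\to\infty$, so $W_n/P_n\to1$ and
\[
\log W_n\ge S_n-\sigma^2+o(1)=(1+o(1))\,a_n .
\]
Therefore $\limsup_n(\log W_n)/a_n\ge1$, which completes the proof. \qed

\section{Appendix}

The next lemma is a special case of the LIL for subsequences; see Gut \cite{Gut} or
Fukuyama and Takeuchi \cite{FT}. We deduce it from \eqref{classical} by a standard
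stopping argument.

\begin{lemma}\label{subsequence}
Let $T_N$ be as in \eqref{classical}, and put $\phi(N):=\sigma\sqrt{2N\log\log N}$.
Then $\limsup_{m}T_{m^4}/\phi(m^4)=1$ almost surely.
\end{lemma}

\begin{proof}
By \eqref{classical}, the limit superior is at most $1$, and for each $j\ge1$ the time
\[
\tau_j:=\min\bigl\{N\ge16^j:\ T_N\ge(1-1/j)\,\phi(N)\bigr\}
\]
is almost surely finite. Let $N'$ denote the least fourth power greater than $N$.
Since $(m+1)^4-m^4\le15m^3$ for $m\ge1$, we have $N'-N\le15N^{3/4}$. The event
$\{\tau_j=N\}$ is independent of $T_{N'}-T_N$, so
$Z_j:=(T_{\tau_j'}-T_{\tau_j})/\sqrt{\tau_j}$ satisfies
\[
\BE Z_j^2=\sum_{N\ge16^j}\BP[\tau_j=N]\,\frac{\sigma^2(N'-N)}{N}\le15\sigma^2\,2^{-j}.
\]
By \eqref{summable}, $Z_j\to0$ almost surely. As $\sqrt N=o(\phi(N))$ and
$\phi(N')\sim\phi(N)$, we conclude that, almost surely,
\[
T_{\tau_j'}\ge(1-1/j)\,\phi(\tau_j)-|Z_j|\sqrt{\tau_j}=(1-o(1))\,\phi(\tau_j') .
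\]
The $\tau_j'$ are fourth powers tending to infinity, so the lemma follows.
\end{proof}

\end{document}
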